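\documentclass[a4paper,12pt,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,mathrsfs,enumerate}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\newtheorem{dfn}{Definition}
\newtheorem{thrm}[dfn]{Theorem}
\newtheorem{conj}[dfn]{Conjecture}
\newtheorem{prb}[dfn]{Problem}

\newcommand{\prf}{\noindent\textit{Proof. --- }}
\newcommand{\cqfd}{\hfill$\square$\medskip}
\newcommand{\hd}[1]{\medskip\noindent\textit{#1. --- }}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\XD}{X\backslash D}
\newcommand{\scal}{\mathbf{s}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\oh}{\hat{\omega}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
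\newcommand{\cE}{\mathcal{E}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\MM}{\mathscr{M}}

\title{\large COMPLETE SCALAR-FLAT K\"AHLER METRICS AND DIVISORS OF CONSTANT SCALAR CURVATURE}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $D$ be a smooth ample divisor in a projective manifold $X$, carrying a K\"ahler metric of constant scalar curvature in the class of its normal bundle. When this constant is positive and $\dim X\geq 3$, we prove that $\XD$ admits a complete, asymptotically conical, \textit{scalar-flat} K\"ahler metric in the restriction of every K\"ahler class of $X$. This is the scalar curvature version of a theorem of Bando--Kobayashi and Tian--Yau. When the constant is negative, we show that the pair $(X,D)$ can be K-unstable with cone angle zero, which disproves a conjecture of J.~Sun and S.~Sun.
\end{abstract}

\begin{center}\rule{3cm}{0.25pt}\end{center}

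\section*{Introduction}

A canonical metric on a divisor often serves as the datum at infinity for a complete canonical metric on its complement. The model result is due to Bando--Kobayashi \cite{bk} and Tian--Yau \cite{ty}: if $D\subset X$ is smooth and ample, $c_1(X)=\alpha[D]$ with $\alpha>1$, and $D$ is K\"ahler--Einstein, then $\XD$ carries a complete Ricci-flat K\"ahler metric, asymptotic to a cone. See \cite{ch} for refinements.

The condition on $c_1(X)$ is very restrictive. Once it is dropped, the natural hypothesis is that $D$ has constant scalar curvature, and the Monge--Amp\`ere equation gives way to an equation of order four. On negative line bundles over $D$, Hwang and Singer \cite{hs} solve this equation by reducing it to an ordinary differential equation. No such symmetry is available on $\XD$, and one is led to the following question, studied by Aoi \cite{aoi1,aoi2} at the suggestion of R.~Kobayashi. Here and below $L=\mathscr{O}(D)$ and $m=\dim_{\C}X$.

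\begin{prb}\label{prb}
Assume that $2\pi c_1(L|_D)$ contains a K\"ahler metric of constant positive scalar curvature. Does $\XD$ admit a complete scalar-flat K\"ahler metric?
\end{prb}

The known results are perturbative. In \cite{aoi1} the answer is shown to be positive if the scalar curvature of the model metric is small enough, compared to the inverse of the linearised operator. In \cite{aoi2} such smallness is arranged under several additional hypotheses, which include the bound $3\scal_D<m(m-1)$ on the scalar curvature $\scal_D$ of $D$.

For the opposite sign, complete metrics of negative constant scalar curvature were expected, in accordance with the following form of inversion of adjunction \cite[Conj.~1.1]{ss}.

\begin{conj}[J.~Sun--S.~Sun]\label{conj}
If $2\pi c_1(L|_D)$ contains a K\"ahler metric of constant scalar curvature $\scal_D\leq0$, then $(X,D,L)$ is log K-semistable with cone angle $0$.
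\end{conj}

This holds when $\scal_D=0$ \cite{sun}, and when $K_X$ is proportional to $L$ \cite{os}. Aoi \cite{aoi3} obtains it when $\XD$ has a Poincar\'e type metric of constant scalar curvature, in the absence of holomorphic vector fields.

We settle both questions in this article, the first one for $m\geq3$. Let us begin by fixing the model at infinity.

\begin{dfn}
Let $\omega_D\in2\pi c_1(L|_D)$ have constant scalar curvature $\scal_D>0$. Choose a positively curved hermitian metric on $L$ whose curvature restricts to $\omega_D$, and a section $\sigma$ defining $D$, with $\max|\sigma|=1$. Set
\[
\beta=\frac{\scal_D}{m(m-1)},\qquad \rho=|\sigma|^{-\beta},\qquad \oh=dd^c\rho^2 .
\]
We write $u=\bO(\rho^{\delta})$ if $|\nabla^ku|\leq C_k\rho^{\delta-k}$ for all $k\geq0$, with respect to the complete K\"ahler metric $\oh$ on $\XD$.
\end{dfn}

\hd{Results}
Our main result answers Problem \ref{prb} with no smallness assumption, and no condition on $c_1(X)$ or on holomorphic vector fields.

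\begin{thrm}\label{thm1}
Assume that $m\geq3$, and that $2\pi c_1(L|_D)$ contains a K\"ahler metric of constant positive scalar curvature. Then for every K\"ahler form $\omega_X$ on $X$, there exist $\nu>0$ and a smooth function $u=\bO(\rho^{2-\nu})$ such that
\[
\omega_X+dd^c(\rho^2+u)
\]
is a complete scalar-flat K\"ahler metric on $\XD$.
\end{thrm}

For $m=2$ the asymptotic cone is flat, and we refer to \cite{hon,hv} for that setting. The case $\scal_D=0$, where the model is not conical, is not treated here. In the negative case, the expected statement fails:

\begin{thrm}\label{thm2}
For every $m\geq2$ and every rational number $s<0$, there is a projective $m$-fold $X$ with a smooth ample divisor $D$, such that $2\pi c_1(L|_D)$ contains a metric of constant scalar curvature $s$, while $(X,D,L)$ is log K-unstable for every cone angle in $[0,2\pi]$. In particular, Conjecture \ref{conj} is false in every dimension $m\geq2$.
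\end{thrm}

Both proofs have parallels in Auvray's treatment of Futaki characters on $\XD$ \cite{auv}. There, integrals of the scalar curvature against holomorphic potentials are defined for complete metrics, and are computed by comparison with metrics that are smooth across the divisor. Theorem \ref{thm2} uses the algebraic counterpart of the resulting character, a classical Futaki invariant corrected by a divisor term, on a normal crossing degeneration of $D$.

For Theorem \ref{thm1} we make a similar comparison, with velocities of geodesics in place of holomorphic potentials. The invariance of the Futaki character then becomes an inequality, by the convexity theorem of Berman and Berndtsson \cite{bb}. We test this inequality against approximate solutions, a device used in \cite{bb} to prove uniqueness, and obtain an a priori estimate: a solution which departs from the cone at scale $r$ has a potential of size at least $r^{1+m/2}$. On the other hand, the ampleness of $D$ bounds the potential by $r^{9/4}$. Hence $r$ is bounded. The second order estimates needed on the way are adapted from Chen and Cheng \cite{cc}.

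\hd{Organisation of the article}
There are four parts. Part \ref{part1} describes the conical geometry of $\XD$ and establishes the Futaki type inequality. In Part \ref{part2} we set up a continuity path and prove the main integral estimate (Proposition \ref{prop_int}), the technical lemma behind it being deferred to Section \ref{sec_key}. Part \ref{part3} contains the pointwise estimates and the proof of Theorem \ref{thm1}. Theorem \ref{thm2} is proven in Part \ref{part4}, which can be read independently.

\medskip
\textbf{\textit{Throughout, $dd^c=i\partial\overline{\partial}$, $\Delta_\omega=\tr_\omega dd^c$ and $\scal(\omega)=\tr_\omega\varrho(\omega)$, with $\varrho(\omega)$ the Ricci form. In Parts \ref{part1} to \ref{part3}, the hypotheses of Theorem \ref{thm1} are in force and $M=\XD$. We fix a smooth function $\chi:\R\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.}}

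\section{A Futaki type inequality on the complement of the divisor}\label{part1}

\subsection{The conical geometry}

\hd{The model metric}
The hermitian metric used to define $\rho$ exists by a standard argument. Extend a potential of $\omega_D$ to $X$, add a large multiple of $|\sigma|^2$ to obtain a K\"ahler potential near $D$, and take a regularised maximum with $\eps\log|\sigma|^2+C$.

The form $\theta:=dd^c\log\rho^2$ extends as a K\"ahler form on $X$, and
\[
\rho^{-2}\oh=\theta+i\,\partial\log\rho^2\wedge\overline{\partial}\log\rho^2
\]
is a \textit{smooth} hermitian metric on the bundle $T_X(-\log D)$ over $X$. Its curvature is thus bounded in terms of $\theta$, and the conformal factor $\rho^2$ only adds $-\theta\otimes{\rm id}$. Hence, for some $A\geq1$, the curvature $\hat R$ of $\oh$ satisfies
\begin{equation}\label{eq_curv}
|\hat R(\xi,\bar\xi,\zeta,\bar\zeta)|\leq A|\xi|^2_{\theta}|\zeta|^2_{\oh},\qquad -A\theta\leq\varrho(\oh)\leq A\theta .
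\end{equation}

Let $\cC$ be the complement of the zero section in $L|_D$, with the function $\rho=|\cdot|^{-\beta}$ and the cone metric $dd^c\rho^2$. Its Ricci form is the pull-back of $\varrho(\omega_D)-m\beta\omega_D$, so $\cC$ is scalar-flat by the choice of $\beta$. If $D=\{z^1=0\}$ locally, work in the coordinates $(\log z^1,z^2,\dots,z^m)$. One sees that a tubular neighbourhood identifies the ends $\{\rho\gg1\}$ of $M$ and $\cC$, with metrics and complex structures agreeing up to $\bO(\rho^{-1/\beta})$, and that $\omega_X=\bO(\rho^{-2})$; compare \cite{bk,ch}.

In particular, balls of radius $r$ in $(M,\oh)$ have volume at most $Cr^{2m}$. Moreover each $x\in M$ is the centre of a holomorphic chart onto a Euclidean ball of radius $c\rho(x)$, on which $\rho(x)/2\leq\rho\leq2\rho(x)$, and where $\oh$ is uniformly equivalent to the Euclidean metric, with $k$-th derivatives bounded by $C_k\rho(x)^{-k}$. We call these the \textit{standard charts}.

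\hd{The Lichnerowicz operator}
For a K\"ahler metric $\omega$, let $\cD v=\overline{\partial}\nabla^{1,0}v$, and let $\LL_\omega$ be the real part of $\cD^*\cD$. Recall that for real $v$,
\begin{equation}\label{eq_lin}
\frac{d}{dt}\Big|_{t=0}\scal(\omega+t\,dd^cv)=-\LL_\omega v+\re\langle\partial\scal(\omega),\partial v\rangle ,
\end{equation}
and that $\cD v=0$ if and only if $J\nabla v$ is a holomorphic Killing field.

Call $\delta\in\R$ \textit{exceptional} if the operator $\LL_{\cC}$ of the cone annihilates a nonzero homogeneous complex function whose degree has real part $\delta$. Exceptional weights form a discrete set. For any other $\delta$, $\LL_\cC$ is an isomorphism between the weighted Sobolev, or H\"older, spaces on the whole cone modelled on $\rho^\delta$ and $\rho^{\delta-4}$ \cite{lm,mp}.

\begin{lem}\label{lem_om0}
There are $\nu\in(0,1)$ and $u_0=\bO(\rho^{2-\nu})$ such that $\omega_0:=\omega_X+dd^c(\rho^2+u_0)$ is K\"ahler on $M$, and $\scal_0:=\scal(\omega_0)=\bO(\rho^{-2m-1})$.
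\end{lem}

\prf Set $2\nu=\min(1,1/\beta)$. Suppose that $\omega=\omega_X+dd^c(\rho^2+u)$ is K\"ahler, with $u=\bO(\rho^{2-\nu})$ and $\scal(\omega)=\bO(\rho^{-2-\gamma})$ for some $\gamma\geq2\nu$. This holds for $u=0$. Pick $\gamma'\in(\gamma-\nu/2,\gamma)$ with $2-\gamma'$ not exceptional, and solve $\LL_\cC v=\scal(\omega)$ near infinity, with $v=\bO(\rho^{2-\gamma'})$. After cutting $v$ off far enough out, $\omega+dd^cv$ is K\"ahler on $M$. The linearisation of $\scal$ at $\omega$ is $-\LL_\cC$ up to a relative error $\bO(\rho^{-\nu})$, and the nonlinear terms are $\bO(\rho^{-2-2\gamma'})$. So $\scal(\omega+dd^cv)=\bO(\rho^{-2-\gamma-\nu/2})$. Finitely many such steps suffice. \cqfd

From now on $\omega_\varphi=\omega_0+dd^c\varphi$. Unless otherwise stated, norms, operators and integrals refer to $\omega_0$ and $\omega_0^m$. We set
\[
q=\frac{2m}{m-2},\qquad \frac1q+\frac1{q'}=1,\qquad
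\|v\|_*^2=\int_M\big(|\nabla^2v|^2+\rho^{-2}|\nabla v|^2+\rho^{-4}v^2\big).
\]

\begin{lem}\label{lem_hardy}
For real $v\in C_c^\infty(M)$, one has $\|v\|_{L^q}\leq C\|v\|_*$ and $\|v\|_*\leq C\|\cD v\|_{L^2}$.
\end{lem}

\prf The first inequality is the Sobolev inequality, summed over a covering by standard charts with bounded overlap. For the second, note that the curvature is $\bO(\rho^{-2})$, so that integration by parts gives, on $M$ as well as on $\cC$,
\begin{equation}\label{eq_gard}
\|v\|_*^2\leq C\int\big(|\cD v|^2+\rho^{-4}v^2\big).
\end{equation}

We claim that $2-m$ is not exceptional. Let $\LL_\cC v=0$, with $v$ homogeneous of degree in $2-m+i\R$. As $\cC$ is scalar-flat, $\LL_\cC=\cD^*\cD$, and this real operator also kills $\bar v$. Integrate by parts on $\{1\leq\rho\leq2\}$. The two boundary terms cancel by homogeneity, so $\cD v=\cD\bar v=0$. Thus $J\nabla\re v$ and $J\nabla\operatorname{Im}v$ are Killing fields tending to $0$ at infinity. Along a ray of the cone they are Jacobi fields, hence affine in a parallel frame, hence zero. So $v=0$.

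The nonnegative self-adjoint operator $\rho^4\LL_\cC$ on $L^2(\cC,\rho^{-4}\,{\rm vol})$ is therefore invertible, and so bounded below. With \eqref{eq_gard}, this proves the second inequality on $\cC$, and then on $M$ for $v$ supported far enough out. Using a cut-off function, we get
\[
\|v\|_*^2\leq C\|\cD v\|^2_{L^2}+C\int_\Omega(v^2+|\nabla v|^2)
\]
for all $v$, with $\Omega$ a fixed compact set. If the lemma failed, Rellich's theorem would then produce a real $v\neq0$ with $\|v\|_*<\infty$ and $\cD v=0$.

By elliptic estimates in standard charts, $v=\bO(\rho^{2-m})$. The holomorphic field $Y=J\nabla v$ is thus bounded, and lowers by at least one the growth order of any holomorphic function $g$ of polynomial growth. By the maximum principle $Y^jg=0$ for large $j$, so $g$ is a polynomial in time along trajectories of $Y$. Trajectories in $\{v\neq0\}$ stay in compact level sets of $v$, so $g$ is constant along them. Since such functions $g$ embed the affine variety $M$, we get $dv=0$ on $\{v\neq0\}$. As $v$ tends to $0$ at infinity, $v=0$, a contradiction. \cqfd

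\subsection{The inequality}

\hd{Reminder: the compact case}
Two smooth K\"ahler potentials $\varphi_0,\varphi_1$ on a compact K\"ahler manifold are joined by a unique weak geodesic $(\varphi_t)_{t\in[0,1]}$ \cite{chen}. It is $C^1$ in all variables, convex in $t$, and lies above every subgeodesic with smaller boundary values. Its velocities $v_0=\dot\varphi_0$ and $v_1=\dot\varphi_1$ satisfy:
\begin{enumerate}[(a)]
\item $v_0\leq\varphi_1-\varphi_0\leq v_1$, and $|v_0|,|v_1|\leq\sup|\varphi_1-\varphi_0|$;
\item the measures $(v_0)_*\omega_{\varphi_0}^m$ and $(v_1)_*\omega_{\varphi_1}^m$ agree on $\R\backslash\{0\}$;
\item $\displaystyle\int v_1\,\scal(\omega_{\varphi_1})\,\omega_{\varphi_1}^m\leq\int v_0\,\scal(\omega_{\varphi_0})\,\omega_{\varphi_0}^m$.
\end{enumerate}
Property (a) follows from convexity and comparison with subgeodesics. For (b), which of course holds on all of $\R$, see \cite{ber,dar}. As for (c), it is shown in \cite{bb} that the K-energy is convex along $(\varphi_t)$, with slope at $t=0$ at least $\int v_0(\overline{\scal}-\scal(\omega_{\varphi_0}))\omega_{\varphi_0}^m$, where $\overline{\scal}$ is the mean scalar curvature. Apply this at both ends, and cancel $\overline{\scal}$ using (b). When the geodesic is generated by a holomorphic vector field, (c) is an equality, namely the invariance of the Futaki character.

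\hd{Extension to complete metrics}
Let $\MM_c$ be the set of $\varphi\in C_c^\infty(M)$ such that $\omega_\varphi>0$.

\begin{prop}\label{prop_fut}
To any $\varphi_0,\varphi_1\in\MM_c$ one can attach continuous, compactly supported functions $v_i=v_i(\varphi_0,\varphi_1)$, $i=0,1$, which satisfy {\rm(a)}, {\rm(b)}, {\rm(c)} on $M$, and such that:
\begin{enumerate}
\item[{\rm(d)}] at each point of $M$, $v_0(\varphi_0,\varphi_1)$ is a concave function of $\varphi_0$.
\end{enumerate}
\end{prop}

\prf By a truncation similar to that of \cite[\S1.1]{auv}, we replace $\omega_0$ by a smooth metric on $X$ which agrees with it on a large compact set. Given $N\gg1$, take $B\gg1$. Let $\tilde u$ be a regularised maximum of $\rho^2+u_0$ and $B\log(\rho^2/9N^2)$ on $\{\rho\leq4N\}$, extended by the latter function beyond. Then $\tilde\omega=\omega_X+dd^c\tilde u$ is a K\"ahler form on $X$, equal to $\omega_0$ near $\{\rho\leq2N\}$.

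Set $\zeta=-\eps N^2\chi(\rho/N)$. For a small $\eps>0$ independent of $N$, one has $\tilde\omega+dd^c\zeta>0$. For $N$ large, $\varphi_0$ and $\varphi_1$ are supported in $\{\rho\leq N\}$ and lie above $\zeta$. The geodesic joining them on $(X,\tilde\omega)$ thus satisfies
\[
\zeta\leq\varphi_t\leq(1-t)\varphi_0+t\varphi_1 ,
\]
and so vanishes on $\{\rho\geq2N\}$. The divisor therefore makes no contribution, and (a), (b), (c) hold on $M$. By uniqueness, $(\varphi_t)$ does not depend on $N$ or $\tilde\omega$. Finally, a convex combination of geodesics is a subgeodesic, hence lies below the geodesic with the same ends. Differentiating at $t=0$ gives (d). \cqfd

Applying (a) to the positive part of $v_0$ and to the negative part of $v_1$, we also get from (b):
\begin{equation}\label{eq_L2}
\int_Mv_0^2\,\omega_{\varphi_0}^m=\int_Mv_1^2\,\omega_{\varphi_1}^m\leq\int_M(\varphi_1-\varphi_0)^2(\omega_{\varphi_0}^m+\omega_{\varphi_1}^m).
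\end{equation}

\section{An integral estimate along a continuity path}\label{part2}

\subsection{Statement}

For $\tau\in(0,1]$, set
\[
\lambda=\tau(1+2\sup|\scal_0|),\qquad a=\frac{\lambda}{2m},\qquad \mu=(\lambda+\tau\scal_0)\,\omega_0^m ,
\]
so that $\frac{\lambda}{2}\omega_0^m\leq\mu\leq2\lambda\omega_0^m$. Define the function $\cE_\tau(\varphi)$ by
\[
\cE_\tau(\varphi)\,\omega_0^m=\big(\scal(\omega_\varphi)+\lambda\big)\omega_\varphi^m-e^{a\varphi}\mu .
\]
A \textit{solution at time $\tau$} is a function $\varphi$ lying in all the Sobolev spaces $L^2_k(M)$, such that $\omega_\varphi>0$ and $\cE_\tau(\varphi)=0$. It tends to $0$ at infinity, with all its derivatives. As $\cE_\tau(0)=(1-\tau)\scal_0$, the function $0$ is a solution at time $1$. At $\tau=0$ the equation formally becomes $\scal(\omega_\varphi)=0$.

Perturbations of the scalar curvature equation by a volume form appear in \cite{bb,sha}. The factor $e^{a\varphi}$ plays the same role as in the Aubin--Yau theorem.

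In what follows, \textit{constants $C,c>0$ depend neither on $\tau$ nor on the solution}.

\begin{prop}\label{prop_int}
Let $\varphi$ be a solution at time $\tau$, and $P=1+\sup|\varphi|$. Then
\begin{equation}\label{eq_int1}
\int_M\varphi(e^{a\varphi}-1)\,\mu\leq CP ,
\end{equation}
and for all $k>0$,
\begin{equation}\label{eq_int2}
\int_{\{|\varphi|>k\}}\min(\omega_0^m,\omega_\varphi^m)\leq C\Big(\frac Pk\Big)^{2q}.
\end{equation}
\end{prop}

\subsection{Proof of Proposition \ref{prop_int}}

For $\varphi_0,\varphi_1\in\MM_c$, properties (b) and (c), and then (a), give
\begin{equation}\label{eq_mono}
\begin{aligned}
\int_M\big(v_0\,\cE_\tau(\varphi_0)-v_1\,\cE_\tau(\varphi_1)\big)
&\geq\int_M(v_1e^{a\varphi_1}-v_0e^{a\varphi_0})\,\mu\\
&\geq\int_M(\varphi_1-\varphi_0)(e^{a\varphi_1}-e^{a\varphi_0})\,\mu\ \geq0 .
\end{aligned}
\end{equation}
Set $\varphi^j=\chi(\rho/j)\varphi$. Then $\varphi^j\to\varphi$ in every $L^2_k$, so $\varphi^j\in\MM_c$ for large $j$, and $\cE_\tau(\varphi^j)\to0$ in $L^2$. Apply \eqref{eq_mono} to the pair $(0,\varphi^j)$. The term containing $v_1$ tends to $0$ by \eqref{eq_L2}, and the other one is at most $P\|\scal_0\|_{L^1}$. This proves \eqref{eq_int1}.

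For \eqref{eq_int2} we move the initial point of the geodesic, by means of the following lemma. Write $\|h\|=\|h\|_{L^{q'}}+\sup|h|$.

\begin{lem}\label{lem_key}
There is $\eps_0>0$ with the following property. For all $\tau\in(0,1]$, all $\eta>0$ and all $h\in C_c^\infty(M)$ with $\|h\|\leq\eps_0$, there exists $\psi\in\MM_c$ such that $\|\psi\|_{C^3}\leq C\|h\|$, $\lambda\|\psi\|_{L^2}\leq C$, and
\[
\cE_\tau(\psi)=-h+e_1+e_2,\qquad\text{with}\quad\|e_1\|_{L^1}\leq C,\quad\|e_2\|_{L^2}\leq\eta .
\]
Here $C$ is independent of $\tau$, $\eta$ and $h$.
\end{lem}

We grant this until Section \ref{sec_key}. Let $v=v_0(0,\varphi^j)$, and let $V$ be the volume of the open set $\{|v|>k\}$. We claim that for $j$ large,
\begin{equation}\label{eq_V}
V\leq C(P/k)^{2q}.
\end{equation}
As $|v|\leq P$, this is clear if $V<1$. Assume $V\geq1$, and set $\kappa=\eps V^{-1+1/(2q)}$, with $\eps$ a small uniform constant. Choose a smooth $h$ supported in $\{|v|>k\}$, with $|h|\leq\kappa$ and $\int hv\geq\kappa kV/2$. Then
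\[
\|h\|\leq2\eps V^{-1/(2q)},\qquad\|h\|_{L^1}\leq\eps V^{1/(2q)},\qquad\int_Mhv\geq\frac{\eps}{2}kV^{1/(2q)}.
\]
Take $\psi$ from Lemma \ref{lem_key}, set $v'=v_0(\psi,\varphi^j)$, and apply \eqref{eq_mono} to $(\psi,\varphi^j)$. By \eqref{eq_L2}, the $L^2$ norms of both velocities are bounded in terms of $\varphi$ and $\tau$ only. So for $j$ large and $\eta$ small, the terms containing $\cE_\tau(\varphi^j)$ and $e_2$ contribute at most $1$. Since $|v'|\leq P$,
\begin{equation}\label{eq_hv}
\int_Mhv'\leq CP .
\end{equation}

It remains to compare $v'$ with $v$. Let $\delta=C_1\|h\|$, with $C_1$ uniform and so large that $\pm\psi/\delta\in\MM_c$ and $|\psi/\delta|\leq1$. We take $\eps$ small enough that $\delta\leq1$. At each point of $M$, the function $t\mapsto v_0(t\psi/\delta,\varphi^j)$ is concave on $[-1,1]$ by (d), and bounded by $P$ in absolute value by (a). Its values at $t=0$ and $t=\delta$ thus differ by at most $2\delta P$. With \eqref{eq_hv}, we obtain
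\[
\frac{\eps}{2}kV^{1/(2q)}\leq\int_Mhv\leq CP+2\delta P\|h\|_{L^1}\leq CP,
\]
which is \eqref{eq_V}.

Now $\{\varphi^j<-k\}\subset\{v<-k\}$ by (a). Likewise $\{\varphi^j>k\}\subset\{v_1(0,\varphi^j)>k\}$, and by (b) the measure of the latter set for $\omega_{\varphi^j}^m$ is the volume of $\{v>k\}$. For large $j$, $\varphi^j=\varphi$ near the relatively compact set $\{|\varphi|>k\}$, and \eqref{eq_int2} follows. \cqfd

\subsection{Approximate solutions: proof of Lemma \ref{lem_key}}\label{sec_key}

\hd{The linear equation}
By Lemma \ref{lem_hardy}, the quadratic form
\[
Q(\psi)=\int_M\big(|\cD\psi|^2+\lambda|\partial\psi|^2+a\lambda\psi^2\big)
\]
is coercive on $L^2_2$. So the equation
\[
\LL_{\omega_0}\psi-\lambda\Delta\psi+a\lambda\psi=h
\]
has a solution, which lies in every $L^2_k$ by elliptic regularity. From $Q(\psi)=\int h\psi\leq C\|h\|Q(\psi)^{1/2}$ we get, uniformly in $\tau$,
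\[
\|\psi\|_*+\|\psi\|_{L^q}+\lambda\|\psi\|_{L^2}\leq C\|h\| .
\]
Interior $L^p$ estimates on balls of fixed size, with $p>2m$, give $\|\psi\|_{C^3}\leq C\|h\|$. As $q'\leq2$, the equation also shows that $\|\LL_{\omega_0}\psi\|_{L^2}\leq C\|h\|$. Summing interior $L^2$ estimates over standard charts,
\[
\|\nabla^4\psi\|_{L^2}\leq C\big(\|\LL_{\omega_0}\psi\|_{L^2}+\|\rho^{-4}\psi\|_{L^2}\big)\leq C\|h\| ,
\]
and $\|\nabla^3\psi\|_{L^2}\leq C\|h\|$ by interpolation.

\hd{The error terms}
For $\eps_0$ small, $\omega_\psi\geq\omega_0/2$. By \eqref{eq_lin},
\[
\cE_\tau(\psi)=-h+\big[(1-\tau)\scal_0+\re\langle\partial\scal_0,\partial\psi\rangle+\scal_0\Delta\psi-a\tau\scal_0\psi\big]+\mathcal{N},
\]
where $\mathcal N$ collects the nonlinear terms. The bracket is bounded in $L^1$, since $\scal_0=\bO(\rho^{-2m-1})$. Scalar curvature involves only the derivatives of order $2$ to $4$ of the potential, and is affine in those of order $4$. Hence
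\[
|\mathcal N|\leq C\big(|\nabla^2\psi|^2+|\nabla^3\psi|^2+|\nabla^2\psi||\nabla^4\psi|+\lambda a^2\psi^2\big),
\]
which is bounded in $L^1$ as well. Let $e_1$ be the sum of the bracket and $\mathcal N$. Finally, replace $\psi$ by $\chi(\rho/j)\psi$ with $j$ large. This changes $\cE_\tau(\psi)$ by a term $e_2$ which is arbitrarily small in $L^2$. \cqfd

\section{Application to scalar-flat metrics}\label{part3}

Let $\varphi$ be a solution at time $\tau$. Set $\omega=\omega_\varphi$, $P=1+\sup|\varphi|$ and $F=\log(\omega^m/\oh^m)$. Then $F\to0$ at infinity, and
\begin{equation}\label{eq_F}
\Delta_\omega F=\tr_\omega\varrho(\oh)-\scal(\omega),\qquad\scal(\omega)=-\lambda+fe^{a\varphi-F},
\end{equation}
where $f=\mu/\oh^m$ lies between $c\lambda$ and $C\lambda$.

Two scales are involved. The first is $\ell=\ell_0\lambda^{-1/2}$, where the uniform constant $\ell_0$ is so large that $\ell\geq1$ and $a\omega_0\geq3A\ell^{-2}\oh$. The second is
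\[
R=\min\big\{r\geq1\ \big|\ \tfrac12\omega_0\leq\omega\leq2\omega_0\text{ on }\{\rho\geq r\}\big\}.
\]
Our aim is to bound $\min(R,\ell)$.

\subsection{Bounds on the volume form}

For $r\geq1$, set $w_r=\log(1+r^2/\rho^2)$. This function is positive, tends to $0$ at infinity, and satisfies
\begin{equation}\label{eq_w}
-dd^cw_r=\theta-dd^c\log(\rho^2+r^2)\geq\theta-r^{-2}\oh .
\end{equation}

\begin{df}
Let $1\leq r\leq\ell$. We say that $\varphi$ is \textbf{controlled at scale $r$}, with constant $K$, if $|F|\leq K(1+w_r)$, and if there is a smooth function $\Psi$, with bounded derivatives, such that
\[
-K(1+w_r)\leq\Psi\leq K-w_r,\qquad dd^c\Psi\geq\theta+r^{-2}(\oh-K\omega).
\]
\end{df}

No uniformity is required of the bounds on the derivatives of $\Psi$. Replacing $\Psi$ by $r^2\Psi$, one sees that control at scale $r$ implies control at scale $1$, with a constant depending on $K$ and $r$.

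\begin{lem}\label{lem_ctrl}
One has $-C\ell^2(1+w_\ell)\leq\varphi\leq C\ell^2$, and so $P\leq C\ell^{9/4}$. Moreover $\varphi$ is controlled, with a uniform constant, at scale $\ell$ and at every scale $r$ with $R\leq r\leq\ell$.
\end{lem}

\prf \textit{The scale $\ell$.} Set $Z=a\varphi+Aw_\ell$. By \eqref{eq_w} and the choice of $\ell$,
\begin{equation}\label{eq_Z}
-dd^cZ\geq A\theta+\tfrac a2\omega_0-a\omega .
\end{equation}
Together with \eqref{eq_curv} and \eqref{eq_F}, this gives
\[
\Delta_\omega(F-Z)\geq\tfrac\lambda2-fe^{a\varphi-F},\qquad
\Delta_\omega(F+Z)\leq\tfrac{3\lambda}2-\tfrac a2\tr_\omega\omega_0 .
\]
Both $F$ and $Z$ tend to $0$ at infinity, and we apply the maximum principle three times. At a positive maximum of $F-Z$ we have $F-a\varphi\leq C$. Hence $F\leq Z+C$ everywhere. At a negative minimum of $Z$, \eqref{eq_Z} gives $\omega\geq\omega_0/2$, so $F\geq-C$ there. Hence $Z\geq-C$ everywhere. At a negative minimum of $F+Z$ we have $\tr_\omega\omega_0\leq C$, so $F\geq-C$ there. Hence $F+Z\geq-C$ everywhere. In particular, the lower bound on $\varphi$ holds, and $|F|\leq Z+C$.

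Let $S=\sup\varphi\geq0$. As $C\rho^2+\varphi$ is plurisubharmonic, there is $y$ with $\rho(y)\geq\ell$ and $\varphi(y)\geq S-C\ell^2$. By the mean value inequality, $\varphi$ has average at least $S-C\ell^2$ on the ball of radius $c\ell$ in the standard chart at $y$. Since $\varphi(e^{a\varphi}-1)\geq a\varphi_+^2$, estimate \eqref{eq_int1} and the lower bound on $\varphi$ give
\[
\ell^{2m-4}(S-C\ell^2)_+^2\leq CP\leq C(S+\ell^3).
\]
Hence $S\leq C\ell^2$. Thus $a\varphi\leq C$ and $|F|\leq C(1+w_\ell)$, and $\Psi=-a\varphi-2Aw_\ell$ has the required properties.

\textit{The scales $r\in[R,\ell]$.} We have $|F|\leq C$ on $\{\rho\geq r\}$. On the compact set $\{\rho\leq r\}$,
\[
\Delta_\omega\Big(F+A\log\frac{\rho^2}{r^2}\Big)\geq\lambda-C\lambda e^{-F},\qquad
\Delta_\omega\Big(F-A\log\frac{\rho^2}{r^2}-\frac{\rho^2}{r^2}\Big)\leq\lambda-\frac{\tr_\omega\oh}{r^2}.
\]
At an interior maximum of the first function, $F\leq C$. At an interior minimum of the second, $\tr_\omega\oh\leq\lambda r^2\leq C$, so $F\geq-C$. Hence $|F|\leq C(1+w_r)$. Take $\Psi=2\chi(\rho/r)\rho^2/r^2-w_r$. By \eqref{eq_w}, $dd^c\Psi\geq\theta+r^{-2}\oh$ on $\{\rho\leq r\}$. On $\{\rho\geq r\}$ we have $dd^c\Psi\geq\theta-Cr^{-2}\oh$, which suffices because $\oh\leq C\omega$ there. \cqfd

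\subsection{Second order estimates}

The two computations of this section follow Chen and Cheng \cite{cc}. We give them in full, since we need them on a noncompact manifold, uniformly under rescaling. The first one is local.

\begin{lem}\label{lem_loc}
There is $p=p(m)$ with the following property. Let $\varpi$ be a K\"ahler metric on the unit ball $B_1\subset\C^m$, with Euclidean trace $T$ and determinant $e^G$. If $\sup|G|+\sup|\scal(\varpi)|+\|T\|_{L^p}\leq K$, then $\varpi$ and $\varpi^{-1}$ are bounded in $C^{\alpha}(B_{1/4})$. The bound and $\alpha\in(0,1)$ depend only on $K$ and $m$.
\end{lem}

\prf In this proof, norms, integrals and $\Delta$ refer to $\varpi$, and $s=\scal(\varpi)$. We have $T\geq c$, $\tr_\varpi\omega_{\rm euc}\leq CT^{m-1}$, $\varrho(\varpi)=-dd^cG$ and $\Delta G=-s$. The Bochner formula, in which the Ricci term cancels, gives in a unitary frame
\[
e^{-G/2}\Delta\big(e^{G/2}|\partial G|^2\big)=\big|G_{ij}+\tfrac12G_iG_j\big|^2+|G_{i\bar j}|^2-2\re\langle\partial s,\partial G\rangle-\tfrac s2|\partial G|^2 .
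\]
Also $\Delta T\geq\Delta_{\rm euc}G\geq-T|G_{i\bar j}|$. Hence $U=e^{G/2}|\partial G|^2+T$ satisfies
\[
\Delta U\geq-CTU-2e^{G/2}\re\langle\partial s,\partial G\rangle .
\]
Multiply by $\eta^2U^{k-1}$, with $k\geq2$ and $0\leq\eta\leq1$ a cut-off function, and integrate by parts, removing also the derivative from $s$. As $s$ is bounded, $|\partial G|^2\leq CU$ and $U\geq c$, the Cauchy--Schwarz inequality yields
\[
\int\big|\partial(\eta U^{k/2})\big|^2\leq Ck^2\int\big(\eta^2T+|\partial\eta|^2\big)U^k\leq Ck^2\big(1+\sup|d\eta|_{\rm euc}^2\big)\int_{\operatorname{supp}\eta}T^mU^k .
\]
Fix $b<2$ such that $\kappa=mb/(2m-b)>1$, so that $L^b_1\subset L^{2\kappa}$. Use $|d\,\cdot\,|^2_{\rm euc}\leq CT|\partial\,\cdot\,|^2$, and H\"older's inequality on both sides. For $p$ large enough, we get
\[
\|\eta^2U^k\|_{L^\kappa}\leq Ck^2\big(1+\sup|d\eta|^2_{\rm euc}\big)\|U^k\|_{L^{\sqrt\kappa}(\operatorname{supp}\eta)} .
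\]
Moser's iteration, with the usual lowering of the exponent, gives $\sup_{B_{1/2}}U\leq C\|U\|_{L^1(B_{3/4})}$. The right-hand side is bounded, since testing $\Delta G=-s$ against $\eta^2G$ gives $\int\eta^2|\partial G|^2\leq C\int(\eta^2+|\partial\eta|^2)$.

So on $B_{1/2}$, $\varpi$ is uniformly equivalent to the Euclidean metric and $G$ is uniformly Lipschitz. On a slightly smaller ball $\varpi$ has a uniformly bounded potential. We conclude by the interior $C^{2,\alpha}$ estimate for solutions of the complex Monge--Amp\`ere equation with bounded Laplacian and positive H\"older right-hand side \cite{wang}. \cqfd

\begin{prop}\label{prop_C2}
Assume that $\varphi$ is controlled at scale $r$ with constant $K$, and let $\rho(x)\geq r$. Dilate the standard chart at $x$ by $1/r$. Then $r^{-2}\omega$ and its inverse are bounded in $C^\alpha$ on a ball of uniform radius about $x$. The bound and $\alpha$ depend only on $K$.
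\end{prop}

\prf Divide $\omega$ and $\oh$ by $r^2$, keeping the notation. Then \eqref{eq_curv} is unchanged, $\scal(\omega)\geq-\lambda r^2\geq-C$, and $dd^c\Psi\geq\theta+\oh-K\omega$. On a ball of uniform radius about $x$, the functions $w_r$, $F$, $\Psi$ and $\scal(\omega)$ are bounded. By Lemma \ref{lem_loc}, it is thus enough to bound $T=\tr_{\oh}\omega$ in $L^p$ on this ball, for any given $p\geq2$. Constants now depend on $p$ and $K$.

With $\lambda_i$ the eigenvalues of $\omega$ relative to $\oh$, the Aubin--Yau inequality and \eqref{eq_curv} give
\[
\Delta_\omega\log T\geq\frac1T\Big(\Delta_{\oh}F-\scal(\oh)+\sum_{i,k}\frac{\lambda_k}{\lambda_i}\hat R_{i\bar ik\bar k}\Big)\geq\frac{\Delta_{\oh}F}{T}-2A\tr_\omega\theta .
\]
Fix $b\geq\max\big((p+2)A,pK\big)$, so that $b\geq4$, and set
\[
W=\log T-pF+b\Psi,\qquad H=F-\frac{b}{p-1}\Psi .
\]
We have $\Delta_\omega F\leq A\tr_\omega\theta+C$ and $\Delta_{\oh}\Psi\geq-KT$. Hence
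\begin{equation}\label{eq_W}
\Delta_\omega W\geq\frac{\Delta_{\oh}H}{T}+4\tr_\omega\oh-C .
\end{equation}
Let $\eta=e^{-d(x,\cdot)}$, with $d$ the distance of $\oh$. Then $\int\eta^2\oh^m\leq C$ and $|\partial\log\eta|^2_\omega\leq\tr_\omega\oh$. We integrate \eqref{eq_W} against $d\gamma=\eta^2e^{pW}\omega^m$. The decay of $\eta$ justifies the integrations by parts below. First,
\[
\int\Delta_\omega W\,d\gamma\leq\int\big(-(p-1)|\partial W|^2_\omega+|\partial\log\eta|^2_\omega\big)d\gamma .
\]
Next, $H$ is chosen so that $T^{-1}d\gamma=\eta^2e^{(p-1)(W-H)}\oh^m$. Using $|\cdot|^2_{\oh}\leq T|\cdot|^2_\omega$ on $1$-forms,
\begin{align*}
\int\frac{\Delta_{\oh}H}{T}d\gamma
&=\int\frac1T\Big((p-1)|\partial H|^2_{\oh}-\re\big\langle(p-1)\partial W+2\partial\log\eta,\partial H\big\rangle_{\oh}\Big)d\gamma\\
&\geq-\int\Big(\frac{p-1}2|\partial W|_\omega^2+2|\partial\log\eta|^2_\omega\Big)d\gamma .
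\end{align*}
Altogether, $\int(\tr_\omega\oh-C_0)\,d\gamma\leq0$ for some constant $C_0$. So the total mass of $\gamma$ is at most $C_0+1$ times the mass of the set $\{\tr_\omega\oh\leq C_0+1\}$. On this set, $T\leq e^F(\tr_\omega\oh)^{m-1}\leq Ce^F$, whence
\[
e^{pW+F}\leq Ce^{p^2|F|+pb\Psi}\leq Ce^{p(pK-b)w_r}\leq C .
\]
Therefore $\gamma(M)\leq C\int\eta^2\oh^m\leq C$, which bounds $T$ in $L^p$ near $x$. \cqfd

\subsection{Bounding the scale}

\begin{lem}\label{lem_sup}
There is a uniform $r_0\geq2$ such that $P\leq Cr^{9/4}$ whenever $\max(R,r_0)\leq r\leq\ell$.
\end{lem}

\prf Let $S=\sup|\varphi|$. We may assume $S\geq r^2$, so that $P\leq2S$.

\textit{The exterior region.} Suppose that $|\varphi(y)|\geq S/2$ with $\rho(y)\geq2r$. On the ball of radius $cr$ in the standard chart at $y$, the metrics $\omega$ and $\omega_0$ are uniformly equivalent, so $|\Delta_{\rm euc}\varphi|\leq C$. Hence $|d\varphi|\leq CS/r$ on the half ball, and $|\varphi|>S/4$ on a ball of radius $c'r$. Then \eqref{eq_int2} gives $r^{2m}\leq C$, which is excluded if $r_0$ is large. Thus
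\[
|\varphi|\leq S/2\quad\text{on }\{\rho\geq2r\}.
\]
As $C\rho^2+\varphi$ is plurisubharmonic, it follows that $\varphi\leq S/2+Cr^2$ on $M$.

\textit{The interior region.} Consider the smooth function $g=\chi(\rho/2r)\,\omega^m/\theta^m$ on $X$. By Stokes' theorem,
\[
\int_Xg\,\theta^m=\int_M\chi(\rho/2r)\,\omega_0^m+\sum_{j=0}^{m-1}\int_M\varphi\,dd^c\big(\chi(\rho/2r)\big)\wedge\omega^j\wedge\omega_0^{m-1-j}\leq CSr^{2m-2}.
\]
Also $g\leq r^C$, by Lemma \ref{lem_ctrl} and because $\oh^m\leq C\rho^{2m+2/\beta}\theta^m$. By interpolation, for a uniform $p>1$ close enough to $1$,
\[
\|g\|_{L^p(X,\theta^m)}\leq B:=CSr^{2m-2+1/8}.
\]
For a small uniform $\eps>0$, Yau's theorem \cite{yau} provides a K\"ahler form $\theta+dd^c\phi$ on $X$ with volume form $(\eps g/B+c_0)\theta^m$, where $c_0\in[\frac12,1]$ is a normalising constant. This density is bounded in $L^p$, so $\phi$ has uniformly bounded oscillation, by Ko\l odziej's theorem \cite{kol}.

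Set $\Phi=(B/\eps)^{1/m}(\log\rho^2+\phi)$. On $\{\rho\leq2r\}$ we have $dd^c\Phi>0$ and $(\omega_0+dd^c\Phi)^m>\omega^m$. So $\varphi-\Phi$ has no interior minimum there, and
\[
\varphi\geq-S/2-CB^{1/m}\log(2r).
\]
Combining the two bounds on $\varphi$, either $S\leq Cr^2$, or $S^{m-1}\leq Cr^{2m-2+1/8}\log^m(2r)$. In both cases $S\leq Cr^{9/4}$. \cqfd

\begin{prop}\label{prop_scale}
One has $\min(R,\ell)\leq C$.
\end{prop}

\prf Let $r=\min(R,\ell)$, and assume $r\geq r_0$. By Lemmas \ref{lem_ctrl} and \ref{lem_sup}, $\varphi$ is uniformly controlled at scale $r$, and $P\leq Cr^{9/4}$.

As $R>1$, there is a point $x$ with $\rho(x)=R$ at which $dd^c\varphi$ has the eigenvalue $1$ or $-\frac12$ relative to $\omega_0$. By Proposition \ref{prop_C2}, there are a ball $B$ of radius $cr$ in the standard chart at $x$, a constant unit vector $\xi$ and a sign such that
\[
\pm\partial_\xi\partial_{\bar\xi}\varphi\geq c\quad\text{and}\quad\omega^m\geq c\,\omega_0^m\qquad\text{on }B .
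\]
Testing the first inequality against a bump function gives $\int_B|\varphi|\geq cr^{2m+2}$. On the other hand, the weak type estimate \eqref{eq_int2} gives
\[
\int_B|\varphi|\leq CP\,r^{2m(1-1/(2q))}=CP\,r^{2m-(m-2)/2}.
\]
Hence $r^{1+m/2}\leq CP\leq Cr^{9/4}$. Since $m\geq3$, this bounds $r$. \cqfd

\subsection{Proof of Theorem \ref{thm1}}

Let $I\subset(0,1]$ be the set of times at which a solution exists. It contains $1$.

\hd{Higher regularity}
Suppose that a solution $\varphi$ is bounded, and that $\omega$ and $\omega^{-1}$ are bounded in $C^\alpha$ on balls of fixed size. Then $\varphi$ is bounded in $C^{2,\alpha}$. By \eqref{eq_F} and Schauder's estimates, $F$ is bounded in $C^{2,\alpha}$. Differentiating $\omega^m=e^F\oh^m$, we bound $\varphi$ in $C^{4,\alpha}$, and then inductively in every $C^k$. Moreover, the identity
\[
\Big(\int_0^1d\cE_\tau|_{t\varphi}\,dt\Big)\varphi=-(1-\tau)\scal_0
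\]
is then a linear, uniformly elliptic equation of order four, whose coefficients are bounded with all their derivatives. So an $L^2$ bound on $\varphi$ implies bounds in every $L^2_k$.

\hd{Openness}
Let $\varphi$ be a solution. By \eqref{eq_lin}, $-d\cE_\tau|_\varphi$ is symmetric on $L^2(\omega_0^m)$, with quadratic form
\[
v\longmapsto\int_M\big(|\cD v|_\omega^2+(\scal(\omega)+\lambda)|\partial v|^2_\omega\big)\omega^m+a\int_Mv^2e^{a\varphi}\mu ,
\]
where $\cD$ refers to $\omega$. As $\scal(\omega)+\lambda>0$, this form dominates a multiple of $\|v\|^2_{L^2}$, and so is coercive on $L^2_2$ by G\aa rding's inequality. Hence $d\cE_\tau|_\varphi:L^2_{k+4}\to L^2_k$ is an isomorphism. For $k>m$, the implicit function theorem and the regularity above show that $I$ is open.

\hd{Closedness}
For $\tau\geq\tau_1>0$, the scale $\ell$ is bounded in terms of $\tau_1$. By Lemma \ref{lem_ctrl}, solutions are then bounded and controlled at scale $1$, and by \eqref{eq_int1} they are bounded in $L^2$. Proposition \ref{prop_C2} applies at every point. It bounds $\omega$ below and, with the regularity above, bounds $\varphi$ in every $L^2_k$. So $I$ is closed, and $I=(0,1]$.

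\hd{The limit $\tau\to0$}
Now $\ell\to\infty$, so $R$ stays bounded by Proposition \ref{prop_scale}. Apply Lemmas \ref{lem_ctrl} and \ref{lem_sup} with a fixed $r\geq\max(R,r_0)$. The solutions are then bounded and controlled at scale $1$, uniformly in $\tau$. As before, they are bounded in every $C^k$. A subsequence converges in $C^\infty_{\rm loc}$ to a bounded function $\varphi$, with
\[
C^{-1}\omega_0\leq\omega_\varphi\leq C\omega_0,\qquad\scal(\omega_\varphi)=0,
\]
the last equality coming from \eqref{eq_F}. In particular $\omega_\varphi$ is complete.

Finally, dilate the standard chart at any point $x$ to a fixed size. Lemma \ref{lem_loc} and the same bootstrap bound $\rho(x)^{-2}\omega_\varphi$ at every order, on a smaller ball. As above, view $\scal(\omega_\varphi)-\scal(\omega_0)=-\scal_0$ as a linear elliptic equation for the bounded function $\varphi$. Interior estimates give $|\nabla^k\varphi|\leq C_k\rho^{-k}$. Thus $u=u_0+\varphi=\bO(\rho^{2-\nu})$, and Theorem \ref{thm1} is proven. \cqfd

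\section{Divisors of negative scalar curvature}\label{part4}

\subsection{A family of scrolls}

Let $m\geq2$ and $e\geq2$, and set $d=(m-1)e$. On a curve $\Sigma$ of genus $g$, take a point $p$ and an effective divisor $B$ of degree $e-1$ not containing $p$, with defining sections $\sigma_p$ and $\sigma_B$. Set
\[
A_0=\mathscr O(p),\qquad A_1=\mathscr O(B),\qquad A_2=\dots=A_{m-1}=\mathscr O(p+B).
\]
Let $X$ be the bundle of rank one quotients of $E=\bigoplus A_j$, and $L=\mathscr O(1)$. Then $L$ is ample, $L^m=d$, and there are homogeneous coordinates $x_j\in H^0(X,L\otimes A_j^{-1})$. Define
\[
D=\{\sigma_px_0+\sigma_Bx_1=0\}\in|L| .
\]
The section $(\sigma_p,\sigma_B,0,\dots,0)$ of $E$ vanishes nowhere, and its cokernel is $\mathscr O(p+B)^{\oplus(m-1)}$. Hence $D\simeq\Sigma\times\mathbb P^{m-2}$, with $L|_D=\mathscr O(p+B)\boxtimes\mathscr O(1)$. The class $2\pi c_1(L|_D)$ thus contains a product metric of constant scalar curvature
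\begin{equation}\label{eq_sD}
\scal_D=(m-1)\varsigma,\qquad\text{where}\quad\varsigma=m-2-\frac{2g-2}{d}.
\end{equation}

\begin{rmk}
For $m\geq3$, $g\geq1$ and $e$ large, $\scal_D>0$ and Theorem \ref{thm1} applies. Yet $c_1(X)$ is not proportional to $[D]$, so $\XD$ has nonzero real first Chern class and carries no Ricci-flat K\"ahler metric.
\end{rmk}

\subsection{Proof of Theorem \ref{thm2}}

\hd{The invariant}
We use the conventions of \cite{bhj}. Consider a test configuration for $(X,D,L)$ over $\C\ni z$, with central fibre $(X_0,D_0,L_0)$. If $y$ is the invariant extension of a section of $L^k$, and $z^{-j}y$ has a nonzero limit on $X_0$, this limit has weight $j$. Write the mean weights on $H^0(X_0,L_0^k)$ and on $H^0(D_0,L_0^k)$ as $kF_0+F_1+O(1/k)$ and $kF_0^D+O(1)$. For $D\in|L|$, the Donaldson--Futaki invariant with cone angle $2\pi\gamma$ is
\[
{\rm DF}_\gamma=-2F_1+(1-\gamma)\,m\,(F_0^D-F_0),
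\]
and log K-semistability requires ${\rm DF}_\gamma\geq0$. When $X_0$ is smooth and $D_0$ has simple normal crossings, ${\rm DF}_0$ is the algebraic counterpart of the Poincar\'e type Futaki character of \cite{auv}: its first term is the classical character, and its second term integrates the normalised potential over $D_0$.

\hd{The degeneration}
Take $X\times\C$ with the divisor $\{\sigma_px_0+z\sigma_Bx_1=0\}$, trivialised over $\C^*$ by the coordinates $(x_0,zx_1,\dots,zx_{m-1})$. Then $X_0=X$, and $D_0$ is the transverse union of $\{x_0=0\}$ and of the fibre over $p$. A monomial $x^\alpha$ of degree $k$ has weight $k-\alpha_0$. Shifting the linearisation, which does not affect ${\rm DF}_\gamma$, we give it weight $-\alpha_0$.

The component $\{x_0=0\}$ has degree $d-1$ and weight $0$. The fibre has degree $1$ and mean weight $-k/m$. So $F_0^D=-1/(md)$.

For $k$ large, the monomial $x^\alpha$ occurs in $H^0(X,L^k)$ with multiplicity $\sum_j\alpha_j\deg A_j+1-g$. For $\alpha$ uniformly distributed among the multi-indices of length $k$, each $\alpha_j$ has mean $k/m$, and
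\[
\operatorname{Cov}(\alpha_0,\alpha_j)=\frac{k(k+m)}{m^2(m+1)}(m\delta_{0j}-1).
\]
As $\deg A_0=1$ and $\sum\deg A_j=d$, the mean weight on $H^0(X,L^k)$ is
\[
-\frac km+\frac{k(k+m)(d-m)}{m(m+1)\big(kd+m(1-g)\big)} .
\]
Consequently
\[
F_0=-\frac{d+1}{(m+1)d},\qquad F_1=\frac{(d-m)(d+g-1)}{(m+1)d^2}.
\]
By \eqref{eq_sD}, $2(d+g-1)/d=m-\varsigma$. Hence for all $\gamma\in[0,1]$,
\[
(m+1)\,{\rm DF}_\gamma=(1-\gamma)\Big(m-\frac1d\Big)-\Big(1-\frac md\Big)(m-\varsigma)\leq\varsigma+\frac{m(m-\varsigma)-1}{d}.
\]

Given a rational $s<0$, set $\varsigma=s/(m-1)$. There are arbitrarily large $e$ for which \eqref{eq_sD} defines an integer $g\geq2$. For such $e$ large enough, the right-hand side above is negative. \cqfd

\end{document}
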